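\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lip}[2]{{}_\Lambda\langle #1,#2\rangle}

\begin{document}

\title[Averaging Gabor frame operators]{Averaging Gabor frame operators yields projective modules over noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gabor frames, noncommutative Wiener algebras, projective modules, modulation spaces}
\subjclass[2020]{Primary 42C15, 46L08; Secondary 43A20}

\begin{abstract}
We give a short proof of Luef's theorem that the modulation space $M^1_v(\R^d)$ is a finitely generated projective module over the noncommutative Wiener algebra of any lattice, with generators that form a tight multi-window Gabor frame for all modulation spaces with $v$-moderate weight. The identity operator is an integral of Gabor frame operators over a fundamental domain, and the integrand is norm continuous. A Riesz-type or duality criterion is therefore unnecessary: a Riemann sum and the binomial series produce the generators. The proof uses no $C^*$-algebras, Morita equivalence, Wiener lemma or Poisson summation, and it applies to every submultiplicative weight.
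\end{abstract}

\maketitle

\section{Introduction}

Two subjects meet in this note. The first is the construction of projective modules over noncommutative tori, which is due to Connes \cite{co80} and Rieffel \cite{ri88}. For a lattice $\Lambda\subset\R^{2d}$, the time-frequency shifts $\pi(\lambda)$, $\lambda\in\Lambda$, generate a noncommutative torus. Well-localized functions on $\R^d$ form a module over its smooth subalgebras, with the inner product
\[
 \lip{f}{g}=\sum_{\lambda\in\Lambda}\ip{f}{\pi(\lambda)g}\,\pi(\lambda).
\]
The second subject is Gabor analysis. There one looks for windows $g_1,\dots,g_n$ whose frame operators
\[
 S_gf=\sum_{\lambda\in\Lambda}\ip{f}{\pi(\lambda)g}\,\pi(\lambda)g=\lip{f}{g}\cdot g
\]
add up to an invertible operator, or better still to the identity.

Luef joined the two subjects in the main result of \cite[Theorem 4.5]{lu09}. Let $v$ be a weight satisfying the Gelfand--Raikov--Shilov (GRS) condition. Then $M^1_v(\R^d)$ is a finitely generated projective module over the noncommutative Wiener algebra $\A^1_v(\Lambda,c)$, and it has a finite tight module frame. The members of this frame generate a multi-window Gabor frame for every $M^{p,q}_m(\R^d)$ with $v$-moderate $m$. Luef's proof constructs Rieffel's equivalence bimodule from the fundamental identity of Gabor analysis. It then descends from the $C^*$-level by a theorem of Connes and by the Wiener lemma of Gr\"ochenig and Leinert \cite{grle04}, and it reaches the modulation spaces through \cite{fegr97}.

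Other approaches are known. D\"orfler and Gr\"ochenig \cite{dogr11} obtain multi-window frames from eigenfunctions of a localization operator, by weak$^*$ compactness and a characterization of frames without inequalities. Jakobsen and Luef \cite{jalu20} treat the unweighted module on locally compact abelian groups by Rieffel's method, and they add a more concrete proof in the Euclidean case. Caragea, Kolountzakis and Pfander \cite{cakopf26} determine the least number of Schwartz windows, which is a much finer question. The shortest earlier route that we know is to sample a window on a refinement $N^{-1}\Lambda$ and to split this lattice into cosets of $\Lambda$. It needs a separate theorem stating that dense sampling gives an almost tight frame. That theorem comes either from Poisson summation and Janssen's representation over the adjoint lattice \cite{ja95}, or from the oscillation estimates of coorbit theory \cite{fegr89,gr91}. Gr\"ochenig's remark that coorbit theory should give the existence of good frames is recorded in \cite[Section 4]{lu09}.

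We show that no such theorem is needed. Let $Q$ be a fundamental parallelepiped of $\Lambda$ and $\varphi$ the normalized Gaussian. Moyal's formula says that
\begin{equation}\label{eq:average}
 I=\int_Q S_{\pi(z)\varphi}\,dz .
\end{equation}
The estimate which shows that $\lip{f}{g}$ belongs to $\A^1_v(\Lambda,c)$ is required even to state the theorem. The same estimate makes the integrand in \eqref{eq:average} continuous in the operator norm of $M^1_v$. So some Riemann sum $S$ satisfies $\|I-S\|<1$, and the binomial series for $S^{-1/2}$ makes it exact. There are finitely many windows because $\overline Q$ is compact.

The ingredients have earlier sources. In weak form, \eqref{eq:average} is the unfolding used in proofs of the density theorem \cite{rove22}. It also expresses that the localization operators of \cite{dogr11} with symbols $1_{\lambda+Q}$ sum to the identity. The continuous dependence of $S_g$ on $g$ is in \cite{fezi98}. Correcting a discretized reproducing formula by a power series goes back to \cite{fegr89}, and Romero, van Velthoven and Voigtlaender \cite{rovevo21} construct tight frames in this way without spectral invariance. The convolution estimates in Section 4 are the usual ones \cite{fegr89,gr01}. Our contribution is to read \eqref{eq:average} as a norm-convergent integral of module endomorphisms. Uniform continuity then replaces the discretization theory, and Luef's theorem follows at once.

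Section 2 fixes the notation and proves the basic estimate. Section 3 constructs the generators and proves projectivity. Section 4 passes to modulation spaces and contains the full theorem, together with its version for Schwartz-type windows. From time-frequency analysis we quote only the two formulas in \eqref{eq:moyal}.

\section{Noncommutative Wiener algebras and the space $M^1_v$}

Throughout, $\Lambda=B\mathbb{Z}^{2d}$ with $B$ an invertible real matrix, and $Q=B[0,1)^{2d}$. For $z=(x,\omega)\in\R^{2d}$ let $\pi(z)f(t)=e^{2\pi i t\cdot\omega}f(t-x)$. These operators are unitary and strongly continuous on $L^2(\R^d)$, and $\pi(z)\pi(w)=c(z,w)\pi(z+w)$ with $|c(z,w)|=1$. The value of $c$ will not matter, because
\begin{equation}\label{eq:phase}
 \ip{f}{Ug}\,U\quad\text{is unchanged when $U$ is multiplied by a scalar of modulus one.}
\end{equation}
Put $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, $\Phi(z)=e^{-\pi|z|^2/2}$ and $Vf(z)=\ip{f}{\pi(z)\varphi}$. Moyal's formula and a Gaussian integral \cite[Theorem 3.2.1 and Lemma 1.5.2]{gr01} give, for $f,h\in L^2(\R^d)$,
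\begin{equation}\label{eq:moyal}
 \ip{f}{h}=\int_{\R^{2d}}Vf(z)\overline{Vh(z)}\,dz,\qquad |V\varphi|=\Phi .
\end{equation}

A \emph{weight} is an even measurable function $v:\R^{2d}\to[1,\infty)$ with $v(z+w)\le v(z)v(w)$. Every weight satisfies $v(z)\le Ce^{a|z|}$ for some $C,a>0$. Indeed, some set $\{v\le k\}$ has positive measure, so $v\le k^2$ near $0$ by Steinhaus' theorem, and $v(z)\le v(z/N)^N$ for all $N\in\mathbb N$. We set
\[
 M^1_v=\Big\{f\in L^2(\R^d):\ \|f\|:=\int_{\R^{2d}}|Vf(z)|\,v(z)\,dz<\infty\Big\}.
\]
An unlabelled norm is always this norm or the associated operator norm.

\begin{lemma}\label{lem:basic}
The space $M^1_v$ is complete, $\|f\|_2\le\|f\|$, and $\|\pi(z)f\|\le v(z)\|f\|$. The map $z\mapsto\pi(z)\varphi$ is continuous from $\R^{2d}$ to $M^1_v$.
\end{lemma}

\begin{proof}
Since $|Vf|\le\|f\|_2$, formula \eqref{eq:moyal} gives $\|f\|_2^2\le\|f\|_2\|f\|$. A Cauchy sequence in $M^1_v$ thus has a limit in $L^2$. Its transforms converge pointwise, so it converges in $M^1_v$ by Fatou's lemma. The bound for $\pi(z)$ follows from $|V(\pi(z)f)(w)|=|Vf(w-z)|$. Finally, $V(\pi(z)\varphi)(w)$ is continuous in $z$ and has modulus $\Phi(w-z)$, so the last claim follows by dominated convergence.
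\end{proof}

The next lemma is the only estimate used in the construction of the generators.

\begin{lemma}\label{lem:sampling}
There is a constant $K$ such that, for all $f,g\in M^1_v$,
\[
 \sum_{\lambda\in\Lambda}|\ip{f}{\pi(\lambda)g}|\,v(\lambda)\le K\|f\|\,\|g\|.
\]
\end{lemma}

\begin{proof}
Let $K=\sup_u\sum_\lambda\Phi(\lambda+u)v(\lambda+u)$. This is finite, because it suffices to take $u\in Q$ and $v$ grows at most exponentially. Two applications of Moyal's formula give
\[
 |\ip{f}{\pi(\lambda)g}|\le\iint|Vf(z)|\,|Vg(w)|\,\Phi(\lambda+w-z)\,dz\,dw .
\]
Multiply by $v(\lambda)\le v(z)v(w)v(\lambda+w-z)$ and sum over $\lambda$.
\end{proof}

The \emph{noncommutative Wiener algebra} is the unital $*$-algebra of operators on $L^2(\R^d)$ given by
\[
 \A^1_v(\Lambda,c)=\Big\{\sum_{\lambda\in\Lambda}a(\lambda)\pi(\lambda):\ \sum_{\lambda\in\Lambda}|a(\lambda)|v(\lambda)<\infty\Big\}.
\]
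By Lemma \ref{lem:basic}, $M^1_v$ is a left module over this algebra. By Lemma \ref{lem:sampling}, $\lip{f}{g}\in\A^1_v(\Lambda,c)$ for $f,g\in M^1_v$. Moreover,
\begin{equation}\label{eq:module}
 \lip{Af}{g}=A\,\lip{f}{g}\quad\big(A\in\A^1_v(\Lambda,c)\big),\qquad \lip{f}{g}^{\,*}=\lip{g}{f}.
\end{equation}
For $A=\pi(\mu)$ the first identity is \eqref{eq:phase} with $U=\pi(\mu)^*\pi(\lambda)$, which is a unimodular multiple of $\pi(\lambda-\mu)$. It extends to all $A$ because $f\mapsto\lip{f}{g}$ is bounded from $M^1_v$ to $\mathcal B(L^2)$. The second identity is \eqref{eq:phase} with $U=\pi(\lambda)^*$.

\section{Projective modules over noncommutative Wiener algebras}

For $f,g,h\in M^1_v$, the series $\lip{f}{g}\cdot h=\sum_\lambda\ip{f}{\pi(\lambda)g}\pi(\lambda)h$ converges absolutely in $M^1_v$, and its norm is at most $K\|f\|\|g\|\|h\|$. Hence $S_gf=\lip{f}{g}\cdot g$ defines a bounded operator on $M^1_v$, and
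\begin{equation}\label{eq:lipschitz}
 \|S_g-S_h\|\le K\big(\|g\|+\|h\|\big)\|g-h\| .
\end{equation}
By \eqref{eq:module}, $S_g$ commutes with $\pi(\lambda)$ for $\lambda\in\Lambda$. It is also \emph{symmetric}, meaning that $\ip{S_gf}{h}=\ip{f}{S_gh}$ for $f,h\in M^1_v$.

\begin{theorem}\label{thm:existence}
For every lattice $\Lambda$ and every weight $v$ there are $g_1,\dots,g_n\in M^1_v$ such that
\begin{equation}\label{eq:tight}
 f=\sum_{i=1}^n\lip{f}{g_i}\cdot g_i\qquad\text{for all }f\in M^1_v .
\end{equation}
\end{theorem}

\begin{proof}
The map $T(z)=S_{\pi(z)\varphi}$ is continuous in operator norm, by Lemma \ref{lem:basic} and \eqref{eq:lipschitz}. It is therefore Riemann integrable over the parallelepiped $Q$. For $f,h\in M^1_v$, \eqref{eq:phase} and \eqref{eq:moyal} give
\[
 \int_Q\ip{T(z)f}{h}\,dz=\int_Q\sum_{\lambda\in\Lambda}Vf(\lambda+z)\overline{Vh(\lambda+z)}\,dz=\ip{f}{h}.
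\]
Thus $\int_QT(z)\,dz=I$. Choose a Riemann sum $S=\sum_{i=1}^n|Q_i|\,T(z_i)$ with $\|I-S\|<1$. Then $S=\sum_iS_{h_i}$, where $h_i=|Q_i|^{1/2}\pi(z_i)\varphi$. The binomial series
\[
 R=\sum_{k=0}^\infty4^{-k}\binom{2k}{k}(I-S)^k
\]
converges in operator norm on $M^1_v$ and satisfies $RSR=I$. As a limit of real polynomials in $S$, the operator $R$ is symmetric and commutes with every $\pi(\lambda)$. Hence $g_i=Rh_i\in M^1_v$ satisfies
\[
 S_{g_i}f=\sum_{\lambda\in\Lambda}\ip{Rf}{\pi(\lambda)h_i}\,R\pi(\lambda)h_i=RS_{h_i}Rf .
\]
Summing over $i$ gives $\sum_iS_{g_i}=RSR=I$.
\end{proof}

A family satisfying \eqref{eq:tight} is called a \emph{standard tight module frame}. Applying $\lip{\,\cdot\,}{h}$ to \eqref{eq:tight} gives
\begin{equation}\label{eq:parsevalmodule}
 \lip{f}{h}=\sum_{i=1}^n\lip{f}{g_i}\,\lip{g_i}{h}\qquad(f,h\in M^1_v),
\end{equation}
which for $h=f$ is the module frame identity. Projectivity now follows by the usual algebraic argument, see \cite{ri88}.

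\begin{corollary}\label{cor:projective}
The left $\A^1_v(\Lambda,c)$-module $M^1_v$ is finitely generated and projective. More precisely, if \eqref{eq:tight} holds, then $P=(\lip{g_i}{g_j})_{i,j}$ satisfies $P=P^2=P^*$, and $M^1_v\cong\A^1_v(\Lambda,c)^nP$.
\end{corollary}

\begin{proof}
Define $\mathcal Cf=(\lip{f}{g_i})_i$ and $\mathcal D(A_1,\dots,A_n)=\sum_iA_ig_i$. These are module maps between $M^1_v$ and $\A^1_v(\Lambda,c)^n$ by \eqref{eq:module}, and \eqref{eq:tight} says that $\mathcal{DC}=I$. So $\mathcal C$ identifies $M^1_v$ with the range of the idempotent $\mathcal{CD}$, which is right multiplication by $P$. The relations for $P$ follow from \eqref{eq:parsevalmodule} and \eqref{eq:module}.
\end{proof}

\section{Applications to Gabor analysis}

Let $(M^1_v)^\neg$ be the space of bounded conjugate-linear functionals on $M^1_v$. We write $\ip{f}{h}$ for the value of $f$ at $h$, so that $L^2(\R^d)\subset(M^1_v)^\neg$, and we keep the notation $Vf(z)=\ip{f}{\pi(z)\varphi}$. For $h\in M^1_v$ the integral $\int Vh(z)\pi(z)\varphi\,dz$ converges in $M^1_v$ by Lemma \ref{lem:basic}, and it equals $h$ by \eqref{eq:moyal}. Hence Moyal's formula remains true for $f\in(M^1_v)^\neg$ and $h\in M^1_v$. In particular,
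\begin{equation}\label{eq:pointwise}
 |\ip{f}{\pi(z)g}|\le\int_{\R^{2d}}|Vf(w)|\,|Vg(w-z)|\,dw\qquad(g\in M^1_v).
\end{equation}

A positive measurable function $m$ is \emph{$v$-moderate} if $m(z+w)\le C_mv(z)m(w)$. For $1\le p,q\le\infty$, let $Y=L^{p,q}_m(\R^{2d})$ have the norm $\|F\|_Y=\big\|\,\|Fm\|_{L^p(dx)}\big\|_{L^q(d\omega)}$. Translation by $z$ has norm at most $C_mv(z)$ on $Y$, so Minkowski's inequality gives
\begin{equation}\label{eq:young}
 \|F*G\|_Y\le C_m\|F\|_Y\|G\|_{L^1_v}.
\end{equation}
For a sequence $a$ on $\Lambda$ put $a^\sharp=\sum_\lambda|a(\lambda)|1_{\lambda+Q}$. The modulation space and its sequence space are
\[
 M^{p,q}_m=\{f\in(M^1_v)^\neg:Vf\in Y\},\qquad \ell^{p,q}_m(\Lambda)=\{a:a^\sharp\in Y\},
\]
with the norms $\|Vf\|_Y$ and $\|a^\sharp\|_Y$. For separable lattices the latter is equivalent to the usual weighted mixed norm.

\begin{lemma}\label{lem:bounded}
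Let $g\in M^1_v$. The maps $C_gf=(\ip{f}{\pi(\lambda)g})_\lambda$ and $D_ga=\sum_\lambda a(\lambda)\pi(\lambda)g$ are bounded from $M^{p,q}_m$ to $\ell^{p,q}_m(\Lambda)$ and from $\ell^{p,q}_m(\Lambda)$ to $M^{p,q}_m$, respectively. The series converges unconditionally in the weak$^*$ topology of $(M^1_v)^\neg$, and in norm if $p,q<\infty$.
\end{lemma}

\begin{proof}
Put $G(z)=\sup_{u\in Q}|Vg(z+u)|$. Formula \eqref{eq:pointwise} gives $|Vg|\le|Vg|*\Phi$, and so $G\le|Vg|*\sup_{u\in Q}\Phi(\cdot+u)$. Therefore $G\in L^1_v$. By the definition of $G$,
\begin{equation}\label{eq:envelope}
 |Vg(w-\lambda)|\le G(w-z)\qquad\text{whenever }z\in\lambda+Q .
\end{equation}
Together with \eqref{eq:pointwise} this yields $(C_gf)^\sharp\le|Vf|*G(-\,\cdot)$. Thus $C_g$ is bounded by \eqref{eq:young}.

Now let $a\in\ell^{p,q}_m(\Lambda)$. The bound for translations gives
\[
 |a(\lambda)|\,\|1_Q\|_Y\le C_mv(\lambda)\,|a(\lambda)|\,\|1_{\lambda+Q}\|_Y\le C_mv(\lambda)\|a^\sharp\|_Y .
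\]
By Lemma \ref{lem:sampling}, the series $\sum_\lambda a(\lambda)\ip{\pi(\lambda)g}{h}$ therefore converges absolutely for $h\in M^1_v$ and defines $D_ga\in(M^1_v)^\neg$. Averaging \eqref{eq:envelope} over $z\in\lambda+Q$, we obtain
\[
 |V(D_ga)(w)|\le\sum_{\lambda\in\Lambda}|a(\lambda)|\,|Vg(w-\lambda)|\le|Q|^{-1}(a^\sharp*G)(w).
\]
So $D_g$ is bounded by \eqref{eq:young}. If $p,q<\infty$, the tails of $a$ tend to zero in $\ell^{p,q}_m(\Lambda)$ by dominated convergence. This gives unconditional convergence in norm.
\end{proof}

We can now prove Luef's theorem. The GRS condition is not among the hypotheses.

\begin{theorem}[Main result]\label{thm:main}
For every lattice $\Lambda\subset\R^{2d}$ and every weight $v$, the left $\A^1_v(\Lambda,c)$-module $M^1_v$ is finitely generated and projective, and it has a standard tight module frame $g_1,\dots,g_n\in M^1_v$. Every such frame has the following properties.
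\begin{enumerate}
\item Let $m$ be $v$-moderate and $1\le p,q\le\infty$. An element $f\in(M^1_v)^\neg$ lies in $M^{p,q}_m$ if and only if $C_{g_i}f\in\ell^{p,q}_m(\Lambda)$ for all $i$. In that case
\[
 \|f\|_{M^{p,q}_m}\asymp\sum_{i=1}^n\|C_{g_i}f\|_{\ell^{p,q}_m},\qquad
 f=\sum_{i=1}^n\sum_{\lambda\in\Lambda}\ip{f}{\pi(\lambda)g_i}\,\pi(\lambda)g_i ,
\]
with constants independent of $f$ and with convergence as in Lemma \ref{lem:bounded}. Thus $\{\pi(\lambda)g_i:\lambda\in\Lambda,\ 1\le i\le n\}$ is a multi-window Gabor frame for $M^{p,q}_m$.
\item For all $f\in L^2(\R^d)$ we have $\sum_{i}\sum_{\lambda}|\ip{f}{\pi(\lambda)g_i}|^2=\|f\|_2^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence is Theorem \ref{thm:existence} with Corollary \ref{cor:projective}. Let $f\in(M^1_v)^\neg$ and $h\in M^1_v$. The expansion \eqref{eq:tight} of $h$ converges absolutely in $M^1_v$, so we may apply $f$ term by term:
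\[
 \ip{f}{h}=\sum_{i=1}^n\sum_{\lambda\in\Lambda}\ip{f}{\pi(\lambda)g_i}\ip{\pi(\lambda)g_i}{h}.
\]
Hence $f=\sum_iD_{g_i}C_{g_i}f$, and (1) follows from Lemma \ref{lem:bounded}. For $p=q=2$ and $m=1$, the modulation space norm of an $L^2$ function is its $L^2$ norm, by \eqref{eq:moyal}. So the expansion of $f\in L^2(\R^d)$ converges in $L^2$, and its inner product with $f$ gives (2).
\end{proof}

The companion result \cite[Theorem 4.6]{lu09} concerns the spaces
\[
 \mathscr S_v=\bigcap_{s\ge0}M^1_{v^s},\qquad \A^\infty_v(\Lambda,c)=\bigcap_{s\ge0}\A^1_{v^s}(\Lambda,c).
\]
Here $v$ is a \emph{GRS-weight}, that is, $v(k\lambda)^{1/k}\to1$ as $k\to\infty$ for each $\lambda\in\Lambda$. For $v(z)=1+|z|$ they are the Schwartz space and the smooth noncommutative torus. A single application of Theorem \ref{thm:main} handles all these weights.

\begin{corollary}\label{cor:smooth}
For each lattice $\Lambda$ there are $g_1,\dots,g_n$ such that the following holds for every GRS-weight $v$. The $g_i$ belong to $\mathscr S_v$, they satisfy \eqref{eq:tight} and the conclusions of Theorem \ref{thm:main}, and they generate $\mathscr S_v$ as a projective left $\A^\infty_v(\Lambda,c)$-module.
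\end{corollary}

\begin{proof}
Take the windows provided by Theorem \ref{thm:main} for the weight $e^{|z|}$. Let $v$ be a GRS-weight and $e_1,\dots,e_{2d}$ the columns of $B$. For each $\varepsilon>0$ we have $v(ke_j)\le C_\varepsilon e^{\varepsilon|k|}$ for all $k\in\mathbb Z$. Write $z=\sum_jk_je_j+u$ with $k_j\in\mathbb Z$ and $u\in Q$. Submultiplicativity then gives $v(z)^s\le C_se^{|z|}$ for every $s\ge0$, so $g_i\in\mathscr S_v$.

For $f\in M^1_{v^s}$, the series in \eqref{eq:tight} converges in $M^1_{v^s}$ by Lemma \ref{lem:sampling}. It converges to $f$ in $L^2$ by Theorem \ref{thm:main}. Hence \eqref{eq:tight} holds for every weight $v^s$. Finally, the maps $\mathcal C$ and $\mathcal D$ of Corollary \ref{cor:projective} restrict to maps between $\mathscr S_v$ and $\A^\infty_v(\Lambda,c)^n$, and they still satisfy $\mathcal{DC}=I$.
\end{proof}

\begin{remark}
In \cite{lu09} the spaces $M^{p,q}_m$ are also described inside $\mathscr S_v'$. This gives the same spaces. A continuous conjugate-linear functional $f$ on $\mathscr S_v$ extends to $M^1_{v^s}$ for some $s\ge1$. If $Vf\in Y$, then Theorem \ref{thm:main} for $v^s$ gives $f=\sum_iD_{g_i}a_i$ with $a_i\in\ell^{p,q}_m(\Lambda)$. By Lemma \ref{lem:bounded} for $v$, this sum defines an element of $(M^1_v)^\neg$.
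\end{remark}

\section{Conclusion}

Theorem \ref{thm:existence} rests on three facts: Moyal's formula, the continuous dependence of $S_g$ on $g$, and the compactness of $\overline Q$. If the nodes $z_i$ are taken in $N^{-1}\Lambda$ with equal cells, then $S$ is the normalized Gaussian frame operator of that finer lattice. So the averaging argument also proves the dense-sampling statement that the earlier route takes as its input. Spectral invariance remains the tool for showing that an \emph{arbitrary} frame with windows in $M^1_v$ has its canonical dual in $M^1_v$. The existence theorem does not need it, because we are free to choose a frame operator close to the identity. Like the proof in \cite{lu09}, ours does not give the least number of windows; for that question see \cite{cakopf26}.

\end{document}
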